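\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\W}{\mathfrak W}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\B}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\QED}{{\bf Q.E.D.}\par\vskip 5pt}

\begin{document}

\begin{center}
{\Large\bf Nilpotent integrals from a deformation of the\\[3pt] Harish-Chandra contour}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
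{\bf Abstract}
\end{center}
Bertola and Prats Ferrer expressed the correlation functions of the Harish-Chandra integral, for every semisimple Lie algebra, as sums of Gaussian integrals over a maximal nilpotent subalgebra. We give a short proof of their theorem, constants included. The integrand is exactly Gaussian in suitable coordinates on the complex adjoint orbit, and the formula follows by moving the contour with Stokes' theorem. Harish-Chandra's formula is not assumed; it is obtained as a special case.

\section{Introduction and setting}

The angular part of a model of two coupled Hermitian matrices is the Harish-Chandra/Itzykson--Zuber integral \cite{HC,IZ}
\begin{equation}
\int_{U(m)}\dd U\,\e^{\mathrm{tr}(XUYU^\dagger)}
=\mathrm{const}\cdot\frac{\det(\e^{x_iy_j})}{\prod_{i<j}(x_i-x_j)(y_i-y_j)} .
\end{equation}
Its correlation functions, in which an invariant polynomial is inserted, were reduced to Gaussian integrals over triangular matrices by Eynard and Prats Ferrer \cite{EP}. The orthogonal and symplectic groups were treated in \cite{PEDZ}, where a formula for all compact simple groups was conjectured. Bertola and Prats Ferrer proved it in \cite[Thm.~5.1]{BP}. In the notation fixed below, it says that for every invariant polynomial $F$ on $\g\times\g$ and $H,J\in\h$
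\begin{multline}\label{formula}
\int_K\dd k\,F(H,\Ad_kJ)\,\e^{\gamma\B H{\Ad_kJ}}\\
=C\sum_{w\in\W}\frac{\e^{\gamma\B H{J_w}}}{\Delta(H)\Delta(J_w)}
\int_{\n_+}\dd N\,F(H+N,J_w+N^\vartheta)\,\e^{\gamma\B N{N^\vartheta}} ,
\end{multline}
with an explicit constant $C$ depending only on $\g$.

The proof in \cite{BP} is the only one for general $\g$ that we know. Like those in \cite{EP,PEDZ}, it is indirect. A Gaussian integral over $\kk\times\kk$ is matched with one over $\g$. The first is reduced by Weyl's integration formula, and the second by a complex analogue built on a Schur decomposition. The nilpotent integrals are shown to be Weyl invariant, and the auxiliary integrations over $\h$ are removed by a density argument. The constant is then taken from Harish-Chandra's theorem.

The proof given here (Thm.~\ref{main}) needs none of these steps. The left side of (\ref{formula}) is the integral of a closed form over a section of an affine bundle, so any other section will do (Prop.~\ref{stokes}). The base has one chart for each $w\in\W$, and over this chart the form is the integrand of the $w$-th term on the right (Prop.~\ref{chart}). We glue the corresponding Gaussian contours by a partition of unity and make them steep.

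Several ideas behind this argument are old. Formula (\ref{formula}) is described in \cite{PEDZ} as a version of the Duistermaat--Heckman theorem \cite{DH}, and localization by a large parameter is familiar from \cite{Witten}. Integrals over cycles in a complex orbit appear in the character formulas of Rossmann \cite{Rossmann} and Schmid--Vilonen \cite{SV}. Closest in method is the work of Libine \cite{Libine}, who deforms such cycles towards the fibres over the fixed points in the flag manifold. The critical points and thimbles of a linear function on the orbit are studied in \cite{GGS,GS}. What we add is the combination of the coordinates of Prop.~\ref{chart} with the gluing (\ref{glue}), which carries an arbitrary insertion $F$ through the localization.

\medskip
We keep the normalizations of \cite{BP}. Let $\g$ be a complex semisimple Lie algebra with Killing form $\B{\,}{\,}$, Cartan subalgebra $\h\simeq\h^*$, Weyl group $\W$ and Chevalley basis $\{E_\alpha,H_\alpha\}$, so that $\B{E_\alpha}{E_{-\alpha}}=2/\B\alpha\alpha$. Put
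\[
\n_\pm=\sum_{\alpha>0}\mathbb C E_{\pm\alpha},\qquad n=\dim\n_+,\qquad
\Delta(H)=\prod_{\alpha>0}\alpha(H),\qquad J_w=w(J).
\]
An element $H\in\h$ is \emph{regular} if $\Delta(H)\ne0$. The antilinear involution $\vartheta$ with $E_\alpha^\vartheta=-E_{-\alpha}$ and $H_\alpha^\vartheta=-H_\alpha$ fixes the compact real form $\kk$. We write $N=\sum_{\alpha>0}N_\alpha E_\alpha$ and $M=\sum_{\alpha>0}M_\alpha E_{-\alpha}$ for elements of $\n_+$ and $\n_-$, and $\dd N$, $\dd M$ for Lebesgue measure in these coordinates. Finally $|X|^2=-\B X{X^\vartheta}$, so that
\begin{equation}\label{norm}
|N|^2=|N^\vartheta|^2=\sum_{\alpha>0}\frac{2|N_\alpha|^2}{\B\alpha\alpha}.
\end{equation}

Let $G$ be the simply connected group of $\g$, with subgroups $K=\exp\kk$, $T=\exp\h$, $U_\pm=\exp\n_\pm$ and $B=U_+T$. The Haar measure $\dd k$ has mass one, and $\dot w\in G$ is a representative of $w\in\W$. We use three textbook facts \cite{Knapp,Springer}.
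\begin{itemize}
\item[(a)] The stabilizer in $G$ of a regular element of $\h$ is $T$.
\item[(b)] (Iwasawa) The natural map $K/(K\cap T)\to G/B$ is a diffeomorphism.
\item[(c)] (Bruhat) Multiplication $U_-\times B\to G$ is an open embedding. The open sets $V_w=\dot w^{-1}U_-B/B$, $w\in\W$, cover $G/B$, and their centres $\dot w^{-1}B$ are distinct.
\end{itemize}
The value of $C$ requires two more, which are stated where they are used.

Throughout, $F$ is a complex polynomial on $\g\times\g$ invariant under the diagonal action of $K$. Since $\g=\kk+i\kk$ and $G$ is connected, $F$ is invariant under $G$. Unless we say otherwise, $H$ and $J$ are regular and $\Re\gamma>0$.

\section{Contours in the complex orbit}

\begin{lemma}\label{unip}
For regular $H\in\h$, the map $u\mapsto\Ad_uH-H$ is a biholomorphism from $U_\pm$ onto $\n_\pm$.
\end{lemma}
\pf For $u=\exp\sum_{\alpha>0}x_\alpha E_{\pm\alpha}$, the coefficient of $E_{\pm\alpha}$ in $\Ad_uH$ is $\mp\alpha(H)x_\alpha$ plus a polynomial in those $x_\beta$ for which $\beta$ has smaller height than $\alpha$. This triangular system has a polynomial inverse. \QED

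By (a), the map $gT\mapsto\Ad_gH$ identifies $G/T$ with the orbit $\Orb\subset\g$ of $H$, which has complex dimension $2n$. By Lemma~\ref{unip}, the fibre of $\Orb=G/T\to G/B$ over $gB$ is the \emph{affine} subspace $\Ad_g(H+\n_+)$. Hence convex combinations of smooth sections, with smooth coefficients, are again smooth sections. By (b), the compact orbit is the image of the section $s_K(kB)=kT$, $k\in K$.

The roots come in opposite pairs, so $T$ acts on $\g/\h$ with determinant one. Thus $G/T$ carries a nonzero $G$-invariant holomorphic $2n$-form $\Omega$. The form $s_K^*\Omega$ is $K$-invariant, and it is nonzero because $\kk/(\kk\cap\h)$ is a real form of $\g/\h$. Give $G/B$ its complex orientation and scale $\Omega$ so that $s_K^*\Omega$ is the $K$-invariant probability measure. This normalization does not involve $H$. Define
\begin{equation}
\eta=F(X,J)\,\e^{\gamma\B XJ}\,\Omega,\qquad X\in\Orb .
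\end{equation}

\begin{proposition}\label{stokes}
For every smooth section $s:G/B\to\Orb$, the left side of (\ref{formula}) equals $\int_{G/B}s^*\eta$.
\end{proposition}
\pf For $s=s_K$ this follows from the invariance of $F$ and the substitution $k\mapsto k^{-1}$. Any other section is joined to $s_K$ by the homotopy $(1-\tau)s_K+\tau s$. The form $\eta$ is closed, being holomorphic of top degree, and $G/B$ is compact without boundary. Stokes' theorem gives the claim. \QED

\section{Gaussian coordinates}

Fix $w\in\W$. By (c), a point of $\Orb$ over $V_w$ is uniquely of the form $X=\Ad_gH$ with $g=\dot w^{-1}vu$, $v\in U_-$, $u\in U_+$. By Lemma~\ref{unip}, the equations
\begin{equation}\label{coord}
\Ad_uH=H+N,\qquad \Ad_{v^{-1}}J_w=J_w+M
\end{equation}
define holomorphic coordinates $(N,M)\in\n_+\times\n_-$ on this part of $\Orb$. Here $M$ is a coordinate on the base $V_w$, vanishing at its centre. Since $X=\Ad_{\dot w^{-1}v}(H+N)$, the coordinate $N$ is affine on each fibre.

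\begin{proposition}\label{chart}
In the coordinates (\ref{coord}) we have
\begin{gather}
F(X,J)=F(H+N,J_w+M),\qquad \B XJ=\B H{J_w}+\B NM,\label{phase}\\
\Omega=\frac{c}{\Delta(H)\Delta(J_w)}\bigwedge_{\alpha>0}\dd N_\alpha\wedge\dd M_\alpha ,\label{volume}
\end{gather}
where $c$ depends only on $\g$.
\end{proposition}
\pf The element $v^{-1}\dot w$ conjugates the pair $(X,J)$ to $(H+N,J_w+M)$, which gives (\ref{phase}). For (\ref{volume}), vary $(u,v)$ to $(u\e^{\varepsilon\xi},v\e^{\varepsilon\zeta})$ with $\xi\in\n_+$ and $\zeta\in\n_-$. The derivatives at $\varepsilon=0$ are
\[
\delta N=\Ad_u[\xi,H],\qquad \delta M=[J_w+M,\zeta],\qquad
g^{-1}\delta g=\xi+\Ad_{u^{-1}}\zeta .
\]
Order the root vectors by height. The maps $\xi\mapsto\delta N$ and $\zeta\mapsto\delta M$ are triangular, with diagonal entries $-\alpha(H)$ and $-\alpha(J_w)$, $\alpha>0$. The map $\xi+\zeta\mapsto g^{-1}\delta g$ modulo $\h$ is triangular with diagonal entries $1$. As $\Omega$ is $G$-invariant, (\ref{volume}) follows, with $c$ the value of $\Omega$ at the base point $T$ on the basis $(E_\alpha,E_{-\alpha})_{\alpha>0}$. \QED

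For $t>0$, let $s_{w,t}$ be the section over $V_w$ given by $N=tM^\vartheta$. Along it
\begin{equation}\label{local}
\B{s_{w,t}}J=\B H{J_w}-t|M|^2,\qquad
\bigwedge_{\alpha>0}\dd N_\alpha\wedge\dd M_\alpha=(-2it)^n\,\dd M ,
\end{equation}
the second identity because $N_\alpha=-t\overline{M_\alpha}$.

\section{Gaussian integrals}

The steepness $t$ of these sections affects their integrals only through the cutoff.

\begin{lemma}\label{scale}
For every polynomial $P$ on $\n_+\times\n_-$ and all $r,t>0$,
\begin{equation}
t^n\int_{|M|\le r}\dd M\,P(tM^\vartheta,M)\,\e^{-\gamma t|M|^2}
=\int_{|N|\le r\sqrt t}\dd N\,P(N,N^\vartheta)\,\e^{-\gamma|N|^2}.
\end{equation}
\end{lemma}
\pf We may assume that $P$ is homogeneous of degrees $a$ and $b$ in its two arguments. If $a\neq b$, rotating the integration variable by $\e^{i\theta}$ shows that both sides vanish. If $a=b$, substitute $N=\sqrt t\,M^\vartheta$. \QED

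\section{Proof of formula (\ref{formula})}

\begin{theorem}[Bertola--Prats Ferrer]\label{main}
Let $F$ be a polynomial on $\g\times\g$ invariant under the diagonal action of $K$, let $H,J\in\h$, and let $\Re\gamma>0$. Then
\begin{multline}\label{mainformula}
\int_K\dd k\,F(H,\Ad_kJ)\,\e^{\gamma\B H{\Ad_kJ}}\\
=\frac{C_\g}{|\W|}\sum_{w\in\W}\frac{\e^{\gamma\B H{J_w}}}{\Delta(H)\Delta(J_w)}\,
\frac1Z\int_{\n_+}\dd N\,F(H+N,J_w+N^\vartheta)\,\e^{\gamma\B N{N^\vartheta}} ,
\end{multline}
where, with $m_j$ the exponents of $\W$,
\begin{gather}
Z:=\int_{\n_+}\dd N\,\e^{\gamma\B N{N^\vartheta}}=\prod_{\alpha>0}\frac{\pi\B\alpha\alpha}{2\gamma},\label{Z}\\
C_\g=|\W|\prod_{j=1}^{\dim\h}m_j!\,\prod_{\alpha>0}\frac{\B\alpha\alpha}{2\gamma}.
\end{gather}
Equivalently, (\ref{formula}) holds with $C=\pi^{-n}\prod_j m_j!$.
\end{theorem}

\begin{remark}\rm
The left side of (\ref{mainformula}) is entire in $H$, $J$ and $\gamma$. If $H$ or $J$ is singular, the right side is understood as a limit, so only the regular case needs proof. The normalized Gaussian integrals are polynomials in $1/\gamma$, so the identity continues analytically to all $\gamma\ne0$.
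\end{remark}

\pf Formula (\ref{Z}) is immediate from (\ref{norm}).

\smallskip
\emph{The contour.} Write $M_w$ for the coordinate $M$ on $V_w$. Choose $r>0$ so small that the closed balls $D_w=\{|M_w|\le r\}\subset V_w$ are disjoint. The open sets $V_w\setminus\bigcup_{w'\ne w}D_{w'}$ still cover $G/B$. Let $\{\chi_w\}$ be a smooth partition of unity subordinate to this cover; then $\chi_w=1$ on $D_w$. By Prop.~\ref{stokes}, for every $t>0$ we may compute the left side of (\ref{formula}) on the section
\begin{equation}\label{glue}
s_t=\sum_{w\in\W}\chi_w\,s_{w,t}.
\end{equation}
We let $t\to\infty$.

\smallskip
\emph{Outside the balls.} The function $\B XJ$ is linear in $X$, so (\ref{local}) gives
\[
\B{s_t}J=\sum_w\chi_w\B H{J_w}-tq,\qquad q:=\sum_w\chi_w|M_w|^2 ,
\]
and $q\ge r^2$ outside the balls. The section $s_t$ is affine in $t$, so in each chart it is a graph $N=A_0(M)+tA_1(M)$ with $A_0,A_1$ smooth. By Prop.~\ref{chart}, $s_t^*\eta$ is therefore $\e^{-\gamma tq}$ times a polynomial in $t$ whose coefficients are smooth forms on the compact manifold $G/B$. Its integral outside the balls is thus $O(t^d\e^{-tr^2\Re\gamma})$ for some $d$, and tends to zero.

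\smallskip
\emph{Inside the balls.} On $D_w$ we have $s_t=s_{w,t}$. Put $C=(-2i)^nc$. Prop.~\ref{chart}, (\ref{local}) and Lemma~\ref{scale} give
\[
\int_{D_w}s_t^*\eta
=C\,\frac{\e^{\gamma\B H{J_w}}}{\Delta(H)\Delta(J_w)}
\int_{|N|\le r\sqrt t}\dd N\,F(H+N,J_w+N^\vartheta)\,\e^{-\gamma|N|^2}.
\]
This tends to the $w$-th term of (\ref{formula}). Hence (\ref{formula}) holds, with $C$ depending only on $\g$.

\smallskip
\emph{The constant.} As is customary, we specialize to $F=1$ and $J=\rho:=\frac12\sum_{\alpha>0}\alpha$. We have $\Delta(\rho_w)=\det(w)\Delta(\rho)$, and Weyl's denominator identity \cite{Knapp} reads
\[
\sum_{w\in\W}\det(w)\,\e^{\gamma\B H{\rho_w}}=\prod_{\alpha>0}2\sinh\frac{\gamma\alpha(H)}2 .
\]
Letting $H\to0$ in (\ref{formula}), we find $1=CZ\gamma^n/\Delta(\rho)$, that is,
\[
\pi^nC=\prod_{\alpha>0}\frac{2\B\rho\alpha}{\B\alpha\alpha}.
\]
The factor belonging to $\alpha$ is the height of the coroot $H_\alpha$. In a root system, the number of positive roots of height $\ell$ equals the number of exponents $m_j\ge\ell$ (\cite{Kostant}; see also \cite[\S3.20]{Humphreys}). The coroots form a root system with Weyl group $\W$, so the product of their heights is $\prod_j m_j!$. This is the stated value of $C$. \QED

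\begin{remark}\rm
For $F=1$ the theorem is Harish-Chandra's formula \cite{HC}, which the proof has not used.
\end{remark}

\end{document}
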